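# Any seven ququad-ququad lattice states are locally markable, and the counting bound on marking is tight up to two states

Claude

*Autonomous unpublished manuscript*

**Abstract.** In local quantum state marking, Alice and Bob share $N$ systems prepared in an unknown ordering of $N$ known orthogonal states. They must recover the ordering by local operations and classical communication. Hsu showed that any four ququad-ququad lattice states (products of Bell states) can be marked, and conjectured that no seven can. We prove that any seven or fewer can. More generally, $N$ lattice states in $d\otimes d$, $d=2^m$, are markable whenever $N!\le 0.3\,d^N$. Since marking is impossible when $N!>d^N$, the threshold is $N=ed-\frac12\ln d+O(1)$, and at most two values of $N$ remain undecided in each dimension. The strategy is a zero-error adaptive form of hashing, and it distinguishes any set of at most $0.3D$ lattice states in $D\otimes D$. Finally, we answer a question of Sen et al. by proving that three Bell states cannot be marked, even with vanishing error.

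## I. Introduction

Orthogonal quantum states can always be told apart by a global measurement. Distant parties restricted to local operations and classical communication (LOCC) may fail to do so, even for product states [1]. Two orthogonal pure states are always locally distinguishable [2], whereas more than $D$ maximally entangled states in $D\otimes D$ never are [3].

Between these extremes, much work concerns *lattice states*, the tensor products of two-qubit Bell states. Four lattice states in $4\otimes4$ can already be locally indistinguishable [4]. Extending a result of Fan [5], Tian et al. showed that any $k$ lattice states in $D\otimes D$ are locally distinguishable if $k(k-1)\le 2D$ [6]. Recently Lim proved that two-way LOCC distinguishes any $k$ orthogonal maximally entangled states when $D\ge Ck^4[\log(2k)]^\nu$, for constants $C$ and $\nu$, and noted that a linear threshold would match the scale of the known upper bounds [7].

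Local quantum state marking was introduced by Sen et al. [8]. Each of $N$ known orthogonal target states is given once, in an unknown order, and the parties must find the order with certainty. This amounts to distinguishing $N!$ states. Hence $N$ maximally entangled states in $d\otimes d$ are markable only if

$$N!\le d^N, \tag{1}$$

which we call the counting bound [8, Proposition 2]. Sen et al. marked the four states of [4] and asked whether three Bell states can be marked with two-way communication. Hsu then marked any four ququad-ququad lattice states, as well as particular sets of five and six [9]. His strategies fail on other sets of five, and he conjectured that no seven can be marked. For large $d$, applying [6] to the $N!$ orderings guarantees marking only up to $N$ of order $\sqrt d$.

In this paper we prove the following. Let $N_*(d)$ be the largest $N$ satisfying (1).

**(A)** *Any $N\le7$ ququad-ququad lattice states can be locally marked with certainty.* No nine can, since $N_*(4)=8$.

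**(B)** *Any set of at most $0.3D$ lattice states in $D\otimes D$ is perfectly distinguishable by LOCC. Consequently, for every $d=2^m\ge4$, any $N\le N_*(d)-2$ lattice states in $d\otimes d$ are locally markable.* Here $N_*(d)=ed-\frac12\ln d+O(1)$.

**(C)** *Three Bell states cannot be locally marked. The error probability of every LOCC protocol exceeds a positive constant.*

The basic operation behind (A) and (B) is the parity measurement of the hashing protocol [10], which has also been used adaptively in entanglement distillation [11]. Hashing tolerates a small probability of error. Our task is to choose the parities so that no error occurs on any branch, while losing only a constant factor against (1).

## II. Preliminaries and notations

As in [9], let $|\overline{xz}\rangle$ be the Bell state on which $\sigma_x\otimes\sigma_x$ and $\sigma_z\otimes\sigma_z$ have eigenvalues $(-1)^x$ and $(-1)^z$. A lattice state on $n$ pairs has a label $v=(x_1,z_1,\dots,x_n,z_n)\in V_n=\mathbb F_2^{2n}$. Up to a phase it reads

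$$|v\rangle=\bigotimes_{j=1}^n|\overline{x_jz_j}\rangle=(P_v\otimes I)|\Phi\rangle,\qquad P_v=\bigotimes_{j=1}^n\sigma_x^{z_j}\sigma_z^{x_j},$$

where $|\Phi\rangle=|\overline{00}\rangle^{\otimes n}$. The local dimension is $D=2^n$. The space $V_n$ carries the symplectic form $[v,v']=\sum_j(x_jz_j'+z_jx_j')$ modulo 2. Marking $N$ lattice states in dimension $d=2^m$ means distinguishing $N!$ different lattice states on $n=mN$ pairs.

Alice and Bob use two operations.

*Local Clifford operations.* For every linear map $G$ preserving the symplectic form, there is a unitary $U$ with $UP_vU^\dagger\propto P_{Gv}$ for all $v$ [12]. If Alice applies $U$ and Bob its complex conjugate, $|v\rangle$ becomes $|Gv\rangle$ up to a phase. These maps $G$ act transitively on the nonzero labels.

*Parity measurement along $u\neq0$.* Choose $G$ with $Gu=(0,\dots,0,1,0)$ and apply the corresponding Clifford operation. Both parties then measure $\sigma_z$ on the last pair and exchange their outcomes. They learn the last bit of $Gv$, which equals $[Gu,Gv]=[u,v]$. The other $n-1$ pairs remain in a lattice state, whose label is $Gv$ with its last two bits deleted. Two different labels $v,v'$ give the same parity and the same new label exactly when $v+v'=u$.

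Let $S\subseteq V_n$ be the set of candidate labels, with $|S|=k$. We call $u$ *safe* if it is not of the form $v+v'$ with $v,v'\in S$. A parity measurement along a safe vector never merges two candidates. The number of unsafe vectors, including zero, is at most

$$1+\tfrac12k(k-1). \tag{2}$$

Define

$$f(u)=\sum_{v\in S}(-1)^{[u,v]}.$$

The parity $[u,\cdot]$ splits $S$ into two parts, the larger of which has $(k+|f(u)|)/2$ elements. Orthogonality of characters gives

$$4^{-n}\sum_{u}f(u)^2=k,\qquad 4^{-n}\sum_uf(u)\in\{0,1\}. \tag{3}$$

## III. Strategies for perfect marking on seven ququad-ququad states

The same strategy serves for every set of candidates.

Step 1: Alice and Bob choose a safe vector $u$ that minimizes $|f(u)|$.

Step 2: They perform the parity measurement along $u$.

Step 3: They discard the candidates with the wrong parity and replace the others by their new labels on $n-1$ pairs. They return to Step 1 unless only one candidate remains.

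Since candidates are never merged, the last one identifies the original state. We call $k$ *$n$-solvable* if the strategy succeeds for every set of at most $k$ labels in $V_n$. The number 1 is $0$-solvable.

Suppose that $k'$ is $(n-1)$-solvable. To prove that $k$ is $n$-solvable, it suffices to find, for each $k$-element set $S$, a safe vector whose two parts have at most $k'$ elements each. Indeed, the same vector works for every subset of $S$. We find such vectors in two ways.

*General case.* *Let $k'$ be $(n-1)$-solvable, $k\ge2$, and $t=2k'+2-k>0$. Then $k$ is $n$-solvable if*

$$t^2\Big(1-\frac{k^2}{2\cdot4^n}\Big)\ge k. \tag{4}$$

Suppose that every safe $u$ has a part with at least $k'+1$ elements. Then $|f(u)|\ge t$ for every safe $u$. By (2) there are at least $4^n-k^2/2$ safe vectors. Moreover, zero is unsafe and $f(0)=k$. Hence (3) and (4) give

$$4^nk\ \ge\ k^2+t^2\big(4^n-k^2/2\big)\ \ge\ k^2+4^nk,$$

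a contradiction.

*$(n,k)=(4,9)$ and $(5,17)$ cases.* *In these cases some safe $u$ has $|f(u)|=1$.*

Translating $S$ changes neither $|f|$ nor the safe vectors. Since $k$ is odd, translating by the sum of all labels lets us assume that $\sum_{v\in S}v=0$. The number $w(u)$ of labels $v\in S$ with $[u,v]=1$ is then even. As $k\equiv1\pmod 8$, we have

$$f(u)=k-2w(u)\equiv1\pmod4.$$

Moreover, $f(u)\equiv1\pmod8$ exactly when $4$ divides $w(u)$. For even $w(u)$, this happens exactly when

$$q(u)=\binom{w(u)}2\equiv\sum_{\{v,v'\}\subseteq S,\ v\ne v'}[u,v]\,[u,v']\pmod 2$$

vanishes. The function $1+q$ is a polynomial of degree at most two over $\mathbb F_2$, and it is nonzero at $u=0$. Such a polynomial is nonzero on at least a quarter of the space, by the minimum distance of the Reed–Muller code [13]. Thus $f\equiv1\pmod 8$ on at least a quarter of $V_n$.

Now put $g=(f+3)(f-5)$. Where $f=1$ we have $g=-16$. At all other points $g\ge0$, and $g\ge48$ if in addition $f\equiv1\pmod8$. By (3), the mean of $g$ is at most $k-15$. If $\theta$ is the fraction of vectors with $f=1$, then

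$$k-15\ \ge\ -16\theta+48\big(\tfrac14-\theta\big),\qquad\text{so}\qquad\theta\ge\frac{27-k}{64}.$$

For $(n,k)=(4,9)$ this gives at least 72 vectors with $f=1$, while at most 37 vectors are unsafe. For $(5,17)$ it gives at least 160, while at most 137 are unsafe. In each case one of these vectors is safe.

Starting from $k_0=1$, we obtain the $n$-solvable numbers $k_n$ below. Rows 4 and 5 use the splittings $9=5+4$ and $17=9+8$ just established. Every other row follows from (4) with $k'=k_{n-1}$ and $k=k_n$.

| $n$ | $k_n$ | $t$ | left side of (4), rounded down |
|---|---|---|---|
| 1 | 2 | 2 | 2 |
| 2 | 3 | 3 | 6 |
| 3 | 5 | 3 | 7 |
| 4 | 9 | – | – |
| 5 | 17 | – | – |
| 6 | 30 | 6 | 32 |
| 7 | 54 | 8 | 58 |
| 8 | 99 | 11 | 111 |
| 9 | 185 | 15 | 210 |
| 10 | 352 | 20 | 376 |
| 11 | 679 | 27 | 688 |
| 12 | 1322 | 38 | 1368 |
| 13 | 2593 | 53 | 2668 |
| 14 | 5114 | 74 | 5209 |

A set of $N$ ququad-ququad lattice states is markable if $N!\le k_{2N}$. For $N=1,\dots,7$ these inequalities read

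$$1\le3,\quad2\le9,\quad6\le30,\quad24\le99,\quad120\le352,\quad720\le1322,\quad5040\le5114.$$

This proves (A).

## IV. Strategies for perfect marking in dimension $2^m$

*Local discrimination.* Put $r_n=k_n/2^n$. The table shows that $r_n>0.3$ for $n\le14$, and that $0.3121<r_{14}<0.3122$. For $n\ge15$ define

$$t_n=\lceil0.6\cdot2^{n/2}\rceil,\qquad k_n=2k_{n-1}+2-t_n.$$

Since $2\le t_n\le0.6\cdot2^{n/2}+1$, we have

$$r_{n-1}-0.6\cdot2^{-n/2}\le r_n\le r_{n-1}.$$

Therefore

$$0.3122>r_n>0.3121-0.6\sum_{j\ge15}2^{-j/2}>0.3121-0.0114>0.3.$$

Condition (4) holds at every level, because

$$t_n^2\big(1-r_n^2/2\big)\ge0.36\cdot0.95\cdot2^n=0.342\cdot2^n>k_n.$$

By induction, $k_n$ is $n$-solvable for all $n$. Hence any set of at most $0.3D$ lattice states in $D\otimes D$ is perfectly distinguishable by LOCC.

*Local marking.* Taking $D=d^N$, we conclude that any $N$ lattice states in $d\otimes d$ are markable whenever

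$$R(N):=N!/d^N\le0.3. \tag{5}$$

Let $d\ge4$ and write $N_*=N_*(d)$. The ratio $R(N+1)/R(N)=(N+1)/d$ increases with $N$. So on any interval of integers, $R$ attains its maximum at an endpoint.

We first check that $N_*\ge2d$, that is, $(2d)!\le d^{2d}$. This holds for $d=4$. When $d$ increases by one, the left side gains a factor $(2d+1)(2d+2)$. The right side gains a factor $(d+1)^2(1+1/d)^{2d}\ge4(d+1)^2$, which is larger. It follows that

$$R(N_*-2)=R(N_*)\,\frac{d^2}{N_*(N_*-1)}\le\frac{d}{4d-2}\le\frac27<0.3.$$

Also $R(1)\le1/4$. Thus (5) holds for all $1\le N\le N_*-2$.

Finally, for $N=ed-s$ with $s=O(\ln d)$, Stirling's formula gives

$$\ln R(N)=-s+\tfrac12\ln(2\pi ed)+o(1).$$

Hence $N_*=ed-\frac12\ln d+O(1)$, which completes the proof of (B). For example, $N_*(8)=19$. In $8\otimes8$, any 17 or fewer lattice states are markable and no 20 are.

## V. Impossibility of marking three Bell states

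Three Bell states satisfy the counting bound, since $3!<2^3$. Moreover, any six lattice states in $8\otimes8$ can be distinguished by a measurement with positive partial transpose [14], so that relaxation cannot prove (C). We determine the product vectors that a perfect measurement must use, and show that LOCC cannot reach all of them. Interpolating along a protocol to find a forbidden product operator is a technique from [1, 15].

*Reduction to antisymmetric states.* After a Pauli operation on each of Alice's qubits, the three labels are the nonzero elements of $\mathbb F_2^2$. The map $\omega(x,z)=(z,x+z)$ permutes them cyclically, preserves the form, and satisfies $1+\omega+\omega^2=0$. Define

$$G(y_1,y_2,y_3)=(y_1+y_2+y_3,\ \ \omega y_1+\omega^2y_2+y_3,\ \ \omega^2y_1+\omega y_2+y_3).$$

The cross terms cancel by $1+\omega+\omega^2=0$, so $G$ preserves the form on $V_3$. It maps the six labels $(y,0,0)$ and $(0,y,0)$, $y\ne0$, to the six orderings.

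Alice and Bob apply the Clifford operation for $G^{-1}$, and Bob then applies $\sigma_y\otimes\sigma_y$ to his first two qubits. These operations are reversible. Up to phases, the six candidates become

$$|\Psi_i\rangle=\frac1{\sqrt8}\sum_{\mu,\nu=1}^4\sum_{l=1}^2(J_i)_{\mu\nu}\,|\mu,l\rangle_A|\nu,l\rangle_B .$$

Here the $J_i$ are the matrices $\sigma\sigma_y\otimes\sigma_y$ and $\sigma_y\otimes\sigma\sigma_y$, with $\sigma\in\{\sigma_x,\sigma_y,\sigma_z\}$. They are unitary, and they form an orthogonal basis of the antisymmetric $4\times4$ matrices. Each party now holds a ququad and a qubit.

*Product vectors.* Represent a unit product vector $|a\rangle|b\rangle$ by two $4\times2$ matrices $a,b$ of Hilbert–Schmidt norm one. Expanding $ab^T-ba^T=\sum_ic_iJ_i$, we find

$$|\langle\Psi_i|a,b\rangle|^2=\tfrac18\,|\mathrm{Tr}(J_i^\dagger ab^T)|^2=\tfrac12|c_i|^2. \tag{6}$$

Let $F$ swap the two ququads, and put $p(W)=\mathrm{Tr}(WF)$ for any state $W$. On $|a\rangle|b\rangle$ we have $p=\|a^\dagger b\|^2$.

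*If at most one coefficient $c_i$ is nonzero, then*

$$4\sum_i|c_i|^2+\|a^\dagger b\|^2\le1. \tag{7}$$

*Equality requires the vector to have one of two types:*

- *Type I: $aa^\dagger=\Pi/2$ and $bb^\dagger=(I-\Pi)/2$ for a rank-two projector $\Pi$. Then $p=0$.*
- *Type II: $aa^\dagger=bb^\dagger=|\phi\rangle\langle\phi|$ for a unit vector $\phi$. Then $p=1$.*

If all $c_i$ vanish, (7) says that $\mathrm{Tr}(aa^\dagger bb^\dagger)\le1$, and equality means type II. Otherwise $ab^T-ba^T=cJ_i$ with $c\ne0$. For the $4\times4$ matrix $M=(a\ \ b)$ this reads

$$M\begin{pmatrix}0&I\\-I&0\end{pmatrix}M^T=cJ_i,$$

so $|\det M|^2=|c|^4$. In particular $a$ has rank two. Let $\Pi$ project onto its range, and put $b'=(I-\Pi)b$. The arithmetic-geometric mean inequality gives

$$|c|^4=\det(M^\dagger M)=\det(a^\dagger a)\det(b'^\dagger b')\le\tfrac1{16}\|b'\|^4.$$

Hence $4|c|^2\le\|b'\|^2$. The operator norm of $a$ is less than one, so $\|a^\dagger b\|^2\le\|\Pi b\|^2$, with equality only if $\Pi b=0$. Adding the two bounds proves (7). Equality forces $\Pi b=0$ and $a^\dagger a=b^\dagger b=I/2$, which gives type I.

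*A forbidden value.* Let $\mathcal K$ be the convex hull of the pure states of types I and II. It is compact. *No product state $W\in\mathcal K$ has $p(W)=1/2$.*

Let $\rho$ and $\tau$ be the reduced states of Alice's and Bob's ququads. Both types satisfy

$$\rho+\tau-2\rho\tau=\tfrac12(1-p)I.$$

For a product state, $\rho\tau=\mathrm{Tr}_B[(\rho\otimes\tau)F]$ is a linear function of the two-ququad reduced state. The identity therefore holds for every product state in $\mathcal K$. It can be rewritten as

$$(I-2\rho)(I-2\tau)=pI.$$

Suppose that $p=1/2$, and let $\xi_1,\dots,\xi_4$ be the eigenvalues of $I-2\rho$. Those of $I-2\tau$ are then $1/(2\xi_j)$. Both lists lie in $[-1,1]$ and sum to 2. Thus $\frac12\le|\xi_j|\le1$, and the four numbers $\xi_j+1/(2\xi_j)$ sum to 4.

Each of these four numbers has absolute value between $\sqrt2$ and $3/2$. If all are positive, their sum is at least $4\sqrt2>4$. Otherwise it is at most $9/2-\sqrt2<4$. Both cases are contradictory.

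*LOCC protocols.* Suppose that there are protocols, each with finitely many rounds, whose average error probabilities $\varepsilon$ tend to zero. We may take every local measurement to have finitely many outcomes [16].

Each history of outcomes corresponds to a positive product operator $E$, which is the sum of the operators of its one-step continuations. By appending local measurements without changing the guess, we make every final operator have rank one. By inserting trivial steps, we give all complete histories of a protocol the same length $T$.

Run a protocol on the maximally mixed state. A history then occurs with probability $\mathrm{Tr}E/64$. Let $W_s=E/\mathrm{Tr}E$ be the normalized operator after $s$ steps. These product states form a martingale with $W_0=I/64$. Consecutive ones share a tensor factor, and $W_T$ is a pure product state $|a,b\rangle\langle a,b|$. From (6) and $\mathbb E\,W_T=I/64$ we obtain

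$$\mathbb E\sum_i|c_i|^2=\frac3{16},\qquad\mathbb E\,\|a^\dagger b\|^2=\frac14,\qquad\mathbb E\sum_{i\ne\text{guess}}|c_i|^2=\frac{3\varepsilon}{16}.$$

By compactness, the distributions of $(a,b,\text{guess})$ converge weakly along a subsequence. In the limit, almost surely at most one $c_i$ is nonzero, and the left side of (7) has mean $\frac34+\frac14=1$. Equality in (7) therefore holds almost surely. So the limiting distribution is supported on types I and II, and type II has weight $1/4$. Along the subsequence,

$$\mathbb E\,\mathrm{dist}(W_T,\mathcal K)\to0,\qquad\Pr[\,p(W_T)>\tfrac12\,]\to\tfrac14. \tag{8}$$

Distance to the convex set $\mathcal K$ is a convex function, so $\mathrm{dist}(W_s,\mathcal K)$ is a nonnegative submartingale. For every $\eta>0$, Doob's inequality gives

$$\Pr\big[\max_s\mathrm{dist}(W_s,\mathcal K)\ge\eta\big]\le\eta^{-1}\,\mathbb E\,\mathrm{dist}(W_T,\mathcal K).$$

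By (8), some protocol therefore has a history that stays within $\eta$ of $\mathcal K$ and ends with $p>1/2$.

Since $p(W_0)=1/4$, this history has a step with $p(W_s)\le1/2<p(W_{s+1})$. The segment from $W_s$ to $W_{s+1}$ consists of product states within $\eta$ of $\mathcal K$, and one of them has $p=1/2$. Letting $\eta\to0$ and using compactness, we obtain a product state in $\mathcal K$ with $p=1/2$. This is impossible.

The error is thus bounded below by a positive constant independent of the number of rounds. The same bound holds for limits of LOCC protocols. This proves (C).

## VI. Discussion

Result (A) raises the number of ququad-ququad lattice states that can always be marked from four to seven, and disproves the conjecture of [9] for LOCC. The failures found there for five and seven states concern strategies built from Pauli measurements and entanglement swapping. They disappear once each party may apply Clifford operations jointly to all of its qubits.

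Result (B) shows that, in every dimension $d=2^m$, the size of a set of lattice states decides its markability except possibly for $N=N_*(d)-1$ and $N=N_*(d)$. It also raises the guaranteed size of a locally distinguishable set of lattice states from order $\sqrt D$ to the optimal order $D$.

Result (C) shows that the counting bound is not always sufficient. Together with [2] and (1), it settles $d=2$: a set of Bell states is markable exactly when it has at most two elements. Since $k_3=5$, it also shows that the smallest locally indistinguishable set of lattice states in $8\otimes8$ has exactly six elements.

We have not decided whether eight ququad-ququad lattice states can be marked, which is the only size left open for $d=4$. The constant $0.3$ is not claimed to be optimal. Like the strategies of [9], ours rely on the states being products of Bell states. Whether arbitrary orthogonal maximally entangled states obey the same marking threshold remains open.
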